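\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Cat}{\mathcal{M}od}
\newcommand{\T}{\mathsf{T}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill\mbox{\bf QED}\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Testing equivalence of theories via model categories depends on set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
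\maketitle

\begin{abstract}
We construct two complete, finitely axiomatized first-order theories whose model categories are equivalent if and only if the continuum hypothesis holds. Any $\Sigma^2_1$ sentence can take the place of the continuum hypothesis (Theorem 1). This is optimal: categorical equivalence of finitely axiomatized theories is $\Sigma^2_1$-complete (Theorem 2). Having the same spectrum of concrete automorphism groups is harder still, namely as hard as validity in full second-order logic (Theorem 3). It follows that no criterion expressible in second-order arithmetic captures categorical equivalence, and that categorical equivalence does not imply Morita equivalence even for complete, finitely axiomatized theories.
\end{abstract}

\section{Introduction}

{\bf Categorical equivalence of theories.} The \emph{model category} $\Cat(\T)$ of a first-order theory $\T$ consists of the models of $\T$ and the elementary embeddings between them. Theories with equivalent model categories are called \emph{categorically equivalent}. Barrett and Halvorson \cite{BH} proved that Morita equivalence (many-sorted definitional equivalence) implies categorical equivalence, and they refuted the converse with an example on an infinite signature. Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely \cite{AMNS} gave counterexamples on a finite signature, each involving a theory that is not finitely axiomatizable. They also showed that an equivalence of model categories yields definitional equivalence once it is required to be concrete and to preserve ultraproducts.

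The last result tells us what has to be added to categorical equivalence. It leaves open what categorical equivalence amounts to by itself, which is at the heart of Weatherall's question of how much weaker it is than the syntactic notions (\cite[Note 23]{Wea}, see \cite[section 3]{AMNS}). One might hope to describe it by some generous notion of translation. One might also hope that the gap closes for theories that are complete and finitely axiomatized, and therefore decidable.

We show that both hopes fail, and we measure the gap exactly. For finitely axiomatized theories, definitional equivalence and Morita equivalence are recursively enumerable relations. Categorical equivalence turns out to be complete for $\Sigma^2_1$, the existential fragment of third-order arithmetic. It is so already for complete theories, and single instances of it are independent of ZFC.
\bigskip

{\bf Earlier work.} Lascar \cite{Las} recovered $G$-finite $\aleph_0$-categorical theories from their model categories, and Bodirsky, Evans, Kompatscher and Pinsker \cite{BEKP} showed that reconstruction fails for some $\aleph_0$-categorical theories. Makkai \cite{Mak} recovered every theory, up to Morita equivalence, from its model category enriched with ultraproducts. We know of no earlier pair of theories whose categorical equivalence was shown to be independent of ZFC.

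Set theory is known to affect isomorphism between simply presented structures of size continuum, see Hjorth, Khoussainov, Montalb\'an and Nies \cite{HKMN}, Finkel and Todor\v{c}evi\'c \cite{FT}, and Kuske, Liu and Lohrey \cite{KLL}. There the data are two particular uncountable structures. Here the data are two first-order sentences, and all their models and embeddings have to be matched. The closest predecessor of our Theorem~\ref{spec-thm} is Shelah's theorem \cite{She} that the cardinalities of the rigid models of a first-order sentence can form a class as complicated as a second-order spectrum.
\bigskip

{\bf Philosophy of science.} Categorical equivalence has been proposed as a criterion for two theories to say the same thing. It comes in several versions. Weatherall \cite{Wea} keeps only the isomorphisms as arrows. One may also ask the functor to be concrete, and for isomorphisms this amounts to having the same spectrum of concrete automorphism groups \cite[Theorem 1]{AMNS}. The weakest test compares only the classes of abstract automorphism groups, which are studied for arithmetic and set theory in \cite{Ena}. Theorem~\ref{main-thm} applies to all these versions at once. Under each of them, whether two given decidable theories say the same thing can depend on the continuum hypothesis.
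\bigskip

{\bf On the method.} Section 2 attaches a complete, finitely axiomatized theory to a simply definable graph on the reals. Its models contain the runs of a machine that tests for edges. The outcome of an infinite run is not definable, but it shows up in the centre of a group of automorphisms. In this way the automorphism groups remember the graph, while the model category forgets the names of its vertices. Section 3 turns this into the main theorem. Section 4 deals with the spectrum of automorphism groups and draws consequences.

Three devices are borrowed. Building a machine into a finitely axiomatized theory is familiar from Peretyat'kin \cite{Per}. Making a machine reversible by a history tape is due to Bennett \cite{Ben}. Turning branches of a tree into symmetries by passing to finite sums of branches is an old device of uncountable model theory, see for example Mekler and V\"a\"an\"anen \cite{MV}.

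We work in ZFC. Our theories have finitely many sorts. They become one-sorted when the disjoint union of the sorts is taken as universe, and this changes neither elementary embeddings nor automorphisms.

\section{Testing with automorphism groups}

The first example provides a memory for the machine of the second.
\bigskip

\noindent{\bf Example 1.} (a finitely axiomatized theory of stacks) The theory $\St$ has two sorts, \emph{heights} and \emph{stacks}. Its axioms say the following.
\begin{description}
\item{(S1)} The heights are linearly ordered with least element $0$. Each height has an immediate successor and each nonzero height has an immediate predecessor. Both are given by function symbols, and the predecessor of $0$ is $0$.
\item{(S2)} A function $h$ maps the stacks onto the heights. The constant $\varepsilon$ is the only stack of height $0$, and $h(\push_e(w))=h(w)+1$ for $e=0,1$.
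\item{(S3)} Each stack $w\ne\varepsilon$ is $\push_e(w')$ for exactly one pair $(e,w')$, and then $\pop(w)=w'$. Further, $\pop(\varepsilon)=\varepsilon$.
\end{description}
In (S3) we call $e$ the \emph{top symbol} of $w$; the top symbol of $\varepsilon$ is ``empty''. Let $\seq(w)$ list the top symbols of $w,\pop(w),\pop^2(w),\dots$ until $\varepsilon$ is reached. This sequence is infinite exactly when $h(w)$ is nonstandard.

The \emph{component} of $w$ is its closure under $\pop,\push_0,\push_1$, regarded as an algebra with these operations. The component of $\varepsilon$ is called \emph{standard}. The heights of any other component fill one $\mathbb Z$-chain of the order. We will use two facts.
\begin{description}
\item{(F1)} Inside one component, a stack is determined by its height and its sequence.
\item{(F2)} If $\seq(w)=\seq(w')$, then $w\mapsto w'$ extends uniquely to an isomorphism of components, and this isomorphism preserves differences of heights.
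\end{description}
For (F1), two stacks of one component become equal after finitely many pops, and if their heights agree then so do the numbers of pops. For (F2), every stack in the component of $w$ is reached from $w$ by pops followed by pushes, and by (F1) the equalities between these terms depend only on $\seq(w)$.

Let $\Lambda(c)$ be the automorphism group of a component $c$. It acts freely, because each element generates $c$. It has infinitely many orbits, because it preserves sequences and infinitely many sequences occur in $c$. $\Box$

\begin{lem}\label{stack-lem}
Let $\Bb\subseteq\Bb'$ and $\Bb\subseteq\Bb^*$ be models of $\St$, where $\Bb^*$ is $|B'|^+$-saturated. Then $\Bb'$ embeds into $\Bb^*$ over $\Bb$.
\end{lem}

\proof The theory (S1) eliminates quantifiers, so the heights of $\Bb'$ embed into those of $\Bb^*$ over the heights of $\Bb$. We place the components outside $\Bb$ one at a time. Take a stack $w$ in the next one, and let $\eta$ be the image of its height, which is nonstandard. For each finite word, $\Bb^*$ has infinitely many stacks of height $\eta$ whose sequences begin with that word: take a stack far enough below and push in many ways. By saturation there is a stack $w^*$ of height $\eta$ with $\seq(w^*)=\seq(w)$ outside the components already used. Now apply (F2).
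\qed

\noindent{\bf Example 2.} (theories whose symmetries record a computation) Let $E_0,E_1\subseteq 2^\omega\times2^\omega$ be (lightface) $\Sigma^0_2$ relations. Write $E_i$ as an increasing union of uniformly $\Pi^0_1$ relations $E_{i,n}$. Let $\Gamma_i$ be the bipartite graph whose edges are the pairs in $E_i$, between a left and a right copy of $2^\omega$, with the isolated vertices removed. We compute two theories $\T_0,\T_1$ from indices for $E_0,E_1$.

\emph{Codes.} For $x\in2^\omega$ let $\hat x$ be the concatenation of the words
\[ 1^m\,0\,x(0)\,0\,x(1)\,0\cdots x(m-1)\,0\qquad(m=2,3,\dots). \]
Every tail of $\hat x$ determines both $x$ and the number of symbols deleted. So, by (F1), a component contains at most one stack whose sequence has the form $\hat x$. If there is one, we call it the \emph{key} and say that the component is \emph{coded by $x$}. A coded component $c$ has $\Lambda(c)=1$.

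\emph{The machine.} We use a deterministic machine with finitely many states and $k\ge4$ stacks that has the following properties.
\begin{description}
\item{(M1)} A step is always possible. It is determined by the state and the top symbols of stacks $1,\dots,k-1$. It pops stacks $1$ and $2$. Each of the stacks $3,\dots,k-1$ is popped or has a word, possibly empty, pushed on it. Finally, a word of fixed positive length recording the old state and the symbols read is pushed on stack $k$.
\item{(M2)} The four states $\mathsf{start}_0,\mathsf{start}_1,\mathsf a,\mathsf b$ are never entered. State $\mathsf b$ is followed by $\mathsf{reject}$. The states $\mathsf a$, $\mathsf{reject}$ and $\mathsf{idle}$ are followed by $\mathsf{idle}$.
\item{(M3)} An \emph{$i$-start} is a configuration with state $\mathsf{start}_i$ in which stacks $4,\dots,k$ are empty. Let $u,v,w$ be its first three stacks. If $\seq(w)$ is infinite, the machine never rejects. If $\seq(w)$ has length $n$, the machine eventually rejects, except when $\seq(u)=\hat x$ and $\seq(v)=\hat y$ for some $(x,y)\in E_{i,n}$, in which case it never does.
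\end{description}
Such a machine exists. It first empties stack $3$ and counts the pops. If this ends, it runs a Turing machine that semi-decides the failure of the $\Pi^0_1$ condition in (M3), with each tape simulated by two stacks. The symbols of $u$ and $v$ arrive at every step, whether they are needed or not. They are pushed on one of two buffer stacks. When the Turing machine needs more input, the other buffer takes over and the first is copied to a tape.

\emph{Bases and runs.} A \emph{base} $\Bb$ is a $k$-tuple of models of $\St$, on disjoint sorts. A \emph{configuration} consists of a state and one stack from each of the $k$ models, and $\Conf(\Bb)$ is the set of configurations. We say that a component has \emph{sort $j$} if it lies in the $j$-th model. By (M1), the step is a definable map on $\Conf(\Bb)$. It is injective, since the word on stack $k$ tells how to undo it. It has no cycles, since it raises the height of stack $k$.

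The orbits of the step are called \emph{runs}. Each run is countably infinite, and it \emph{uses} a single component of each sort. By (M2), a run contains at most one $i$-start and at most one configuration in state $\mathsf{reject}$.

\emph{The theories.} Let $K=\Sym(3)$, with subgroups $C_3$ and $C_2$ of orders $3$ and $2$, so that $K=C_3C_2$. A model of $\T_i$ consists of a base together with a further sort, the \emph{cover}, and the following data.
\begin{description}
\item{(T1)} A free right action of $K$ on the cover, and a map from the cover onto $\Conf(\Bb)$ whose fibres are the $K$-orbits. This map is given by $k$ functions and one predicate for each state.
\item{(T2)} A function on the cover that commutes with $K$ and lies over the step.
\item{(T3)} A predicate that picks one $C_3$-orbit in the fibre over each $i$-start, and nothing else.
\item{(T4)} A predicate that picks one $C_2$-orbit in the fibre over each configuration in state $\mathsf{reject}$, and nothing else.
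\end{description}
These are finitely many axioms. The two theories differ only in (T3).

The \emph{split model} of $\T_i$ over $\Bb$ has cover $\Conf(\Bb)\times K$. The function in (T2) leaves the second coordinate unchanged, and the predicates pick the subgroups $C_3$ and $C_2$ themselves. The \emph{group of a run} $r$, with respect to $\T_i$, is the group $K_r$ in this table.
\[
\begin{array}{l|cc}
 & r\mbox{ does not reject} & r\mbox{ rejects}\\ \hline
r\mbox{ has no $i$-start} & K & C_2\\
r\mbox{ has an $i$-start} & C_3 & 1
\end{array}
\]
We call $r$ a \emph{$C_3$-run} if $K_r=C_3$. $\Box$

\begin{lem}\label{model-lem}
\begin{description}
\item{(i)} Every model of $\T_i$ is isomorphic over its base to the split model.
\item{(ii)} The embeddings between split models are exactly the maps given by an embedding $f$ of the bases and elements $g_r\in K_r$, one for each run $r$ of the first base, through
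\[ (\gamma,g)\mapsto(f\gamma,g_rg)\qquad\mbox{for }\gamma\in r. \]
\item{(iii)} Every embedding between models of $\T_i$ is elementary, and $\T_i$ is complete.
\end{description}
\end{lem}

\proof (i) Along a run, (T2) identifies all fibres with a single $K$-torsor. In this torsor at most one $C_3$-orbit and at most one $C_2$-orbit are marked. Since $K=C_3C_2$, some point lies in all the marked orbits. Let this point correspond to the identity of $K$.

(ii) An embedding of bases maps components onto components, hence runs onto runs with the same group. A map of covers over it commutes with $K$ and with (T2) exactly when it is left multiplication by some $g_r\in K$ over each run $r$. It respects the two predicates exactly when $g_r\in K_r$.

(iii) Let $\Mm\subseteq\Nn$ be models, and let $\Mm^*$ be an $|N|^+$-saturated elementary extension of $\Mm$. By Lemma~\ref{stack-lem}, the base of $\Nn$ embeds into that of $\Mm^*$ over the base of $\Mm$. The runs of $\Mm$ are entire runs of both larger models, so a splitting of $\Mm$ extends to splittings of $\Nn$ and $\Mm^*$. Hence $\Nn$ embeds into $\Mm^*$ over $\Mm$, and $\Mm$ is existentially closed in $\Nn$. By Robinson's test, $\T_i$ is model complete. The split model over the base with standard heights embeds into every model, so $\T_i$ is complete.
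\qed

The next lemma reads the graph off a single automorphism group.

\begin{lem}\label{group-lem}
Assume that $\Gamma_0$ is nonempty, that all its degrees are at least $2$, and that it has no cycle shorter than $6$. Then $\T_0$ has a model $\Mm$ with the following property. If $\Aut(\Mm)\cong\Aut(\Nn)$ as abstract groups for some model $\Nn$ of $\T_1$, then there is an injective homomorphism $\Gamma_0\to\Gamma_1$.
\end{lem}

\proof We first study any split model of $\T_0$ or $\T_1$ whose automorphism group $G$ is a torsion group. Let $\Bb$ be its base. By Lemma~\ref{model-lem},
\[ G=\Big(\prod_rK_r\Big)\rtimes\Aut(\Bb), \]
where $\Aut(\Bb)$ permutes the coordinates. An automorphism of finite order of a linear order is trivial, so $\Aut(\Bb)$ fixes all heights.

Put two components of the same sort into the same \emph{packet} if there is a height-preserving isomorphism between them. By (F1) this isomorphism is unique. Thus $\Aut(\Bb)=\prod_P\Sym(P)$, where $P$ ranges over the packets, and all packets are finite. Call $P$ \emph{large} if $|P|\ge5$. Put
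\[ R=\Big(\prod_rK_r\Big)\rtimes\prod_{|P|\le4}\Sym(P). \]
This is a solvable normal subgroup, and $G/R=\prod_{P\text{ large}}\Sym(P)$. Every nontrivial normal subgroup of $G/R$ contains some $\Alt(P)$. So $R$ is the largest solvable normal subgroup of $G$, and the minimal normal subgroups of $G/R$ are the groups $\Alt(P)$ with $P$ large.

Let $Z$ consist of the elements $z$ of the centre of $R$ with $z^3=1$. An element of $R$ that moves a component also moves a run with group $K$, for instance one beginning in state $\mathsf a$, and so it is not central. Therefore $Z$ is the group of those functions from the $C_3$-runs to $C_3$ that are constant on the orbits of $\prod_{|P|\le4}\Sym(P)$. The group $G/R$ acts on $Z$ by conjugation. For distinct large packets $P,P'$ we claim that
\begin{description}
\item{(*)} $[[Z,\Alt(P)],\Alt(P')]\ne1$ if and only if some $C_3$-run uses a component from $P$ and a component from $P'$.
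\end{description}
Indeed, a double commutator is supported on the runs that use both packets. Conversely, let a $C_3$-run $r$ use $c\in P$ and $c'\in P'$. Let $z\in Z$ be nontrivial and supported on the orbit of $r$ under $\prod_{|Q|\le4}\Sym(Q)$. Choose $a\in\Alt(P)$ moving $c$ and $a'\in\Alt(P')$ moving $c'$. The translates of $z$ by $1,a,a',aa'$ have disjoint supports, so $[[z,a],a']\ne1$. This proves (*).

Let $\Delta(G)$ be the graph on the large packets whose edges are the pairs in (*). We have just seen that it depends only on the abstract group $G$.

Now we define $\Mm$. For each left vertex $x$ of $\Gamma_0$, put one $\mathbb Z$-chain into the heights of sort $1$, and over it five components coded by $x$ whose keys have the same height. Order the chains arbitrarily. Do the same in sort $2$ for the right vertices, and let the other sorts be standard. Let $\Mm$ be the split model of $\T_0$ over this base. Automorphisms send keys to keys with the same code, so they fix all heights. Hence $\Aut(\Mm)$ has finite exponent, and $\Delta(\Aut(\Mm))\cong\Gamma_0$ by (M3).

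Let $\Nn$ be a model of $\T_1$, which we may take split, with $\Aut(\Nn)\cong\Aut(\Mm)$. Then $\Delta(\Aut(\Nn))\cong\Gamma_0$. Large packets of sorts $4,\dots,k$ would be isolated vertices, so there are none. Suppose that $\Nn$ has a nonstandard component of sort $3$. By (M3), two large packets are then adjacent exactly when their sorts differ. A complete multipartite graph with all degrees at least $2$ has a cycle of length $3$ or $4$, and $\Gamma_0$ has none. So sort $3$ of $\Nn$ is standard.

By (M3) again, the edges of $\Delta(\Aut(\Nn))$ now join exactly those packets of sorts $1$ and $2$ that are coded by some $x$ and $y$ with $(x,y)\in E_1$. Sending each packet to its code, we obtain a map $\Gamma_0\to\Gamma_1$ that preserves adjacency and non-adjacency. Distinct vertices of $\Gamma_0$ have distinct sets of neighbours, because they have at least two neighbours and there are no $4$-cycles. So the map is injective.
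\qed

\section{Testing with model categories}

Two model categories are \emph{concretely isomorphic} if there is a bijection $b$ between the model classes that preserves universes, and such that a map is an elementary embedding $\Mm\to\Nn$ exactly when it is an elementary embedding $b(\Mm)\to b(\Nn)$. We first show that the model category of $\T_i$ does not see the names of the vertices. Nothing is assumed about the definability of the permutations below.

\begin{lem}\label{functor-lem}
Let $\pi_1,\pi_2$ be permutations of $2^\omega$ such that $(x,y)\in E_0$ if and only if $(\pi_1x,\pi_2y)\in E_1$. Then $\Cat(\T_0)$ and $\Cat(\T_1)$ are concretely isomorphic.
\end{lem}

\proof In this proof, only components of sorts $1$ and $2$ are counted as coded. Given a base $\Bb$, replace each component $c$ of sort $j\le2$ coded by $x$ with a component $\Phi c$ coded by $\pi_jx$ whose key has the same height. For all other components put $\Phi c=c$. Call the resulting base $\Phi\Bb$. Embeddings send keys to keys, and they are determined on a coded component by the image of its key. So $\Phi$ is an equivalence from the category of bases and embeddings to itself.

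Let $\bar c=(c_1,\dots,c_k)$ be components, one of each sort, and let $\Conf(\bar c)$ be the set of configurations using them. The group $\Lambda=\prod_j\Lambda(c_j)$ acts freely on $\Conf(\bar c)$ and commutes with the step. It acts in the same way on $\Conf(\Phi\bar c)$, since coded components are rigid. We prove the following.
\begin{description}
\item{(**)} There is a $\Lambda$-equivariant bijection $\Conf(\bar c)\to\Conf(\Phi\bar c)$ that maps each run onto a run, in such a way that the $\T_0$-group of the first equals the $\T_1$-group of the second.
\end{description}

Call a run \emph{free} if its stabilizer in $\Lambda$ is trivial. A run containing a configuration in one of the states $\mathsf{start}_0,\mathsf{start}_1,\mathsf a,\mathsf b,\mathsf{reject}$ is free, because its stabilizer fixes that configuration. If $c_1$ is coded, then all runs are free. Indeed, $\Lambda$ then fixes stack $1$, whose height decreases along the run, so the stabilizer fixes every configuration of the run. The same holds for $c_2$. Thus non-free runs occur only when $\Phi\bar c=\bar c$, and they have group $K$ for both theories. On these runs we take the identity.

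We count the $\Lambda$-orbits of free runs with each group. Recall that each component $c$ has infinitely many $\Lambda(c)$-orbits.
\begin{itemize}
\item For the groups $K$ and $C_2$ there are $\aleph_0$ orbits on both sides, thanks to the runs beginning in states $\mathsf a$ and $\mathsf b$.
\item If one of $c_4,\dots,c_k$ is nonstandard, there are no starts. So the groups $C_3$ and $1$ occur on neither side.
\item If $c_4,\dots,c_k$ are standard and $c_3$ is not, no start rejects. On both sides there are $\aleph_0$ orbits with group $C_3$ and none with group $1$.
\item Let $c_3,\dots,c_k$ be standard. Every start whose first stack is not a key rejects, so there are $\aleph_0$ orbits with group $1$ on both sides. In $\Conf(\bar c)$, the number of orbits with group $C_3$ is $\aleph_0$ if $c_1,c_2$ are coded by a pair in $E_0$, and it is $0$ otherwise. The same holds for $\Conf(\Phi\bar c)$ and $E_1$. These numbers agree by the assumption on $\pi_1,\pi_2$.
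\end{itemize}
So we can match representatives of the orbits of free runs, preserving the groups. Choose any bijection between two matched runs, both being countably infinite, and extend equivariantly. This proves (**).

Fix one bijection as in (**) for each tuple of isomorphism types of components. By equivariance it transfers unambiguously to every tuple of components of these types. An embedding of bases restricts to isomorphisms of components. So we obtain bijections $\beta_\Bb:\Conf(\Bb)\to\Conf(\Phi\Bb)$ that are natural in $\Bb$. We also have natural bijections $\alpha_\Bb$ between the universes of $\Bb$ and $\Phi\Bb$: use one fixed bijection $c\to\Phi c$ for each type of coded component, and the identity elsewhere.

Let $F$ send the split model of $\T_0$ over $\Bb$ to the split model of $\T_1$ over $\Phi\Bb$. Let it send the embedding given by $f$ and $(g_r)$ to the one given by $\Phi f$ and the same group elements, with $g_r$ placed on the run $\beta_\Bb(r)$. By Lemma~\ref{model-lem} and (**), $F$ is an equivalence between the categories of split models. The maps $\alpha_\Bb$ and $(\gamma,g)\mapsto(\beta_\Bb\gamma,g)$ together form a bijection $\eta_\Mm$ from the universe of $\Mm$ to that of $F(\Mm)$, natural in $\Mm$.

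For an arbitrary model $\Nn$ of $\T_0$, take an isomorphism $u$ onto a split model $\Mm$. Let $b(\Nn)$ be the structure on the universe of $\Nn$ that makes $\eta_\Mm\circ u$ an isomorphism onto $F(\Mm)$. Since $F$ is full and faithful and $\eta$ is natural, $\Nn\to\Nn'$ and $b(\Nn)\to b(\Nn')$ have the same embeddings. Applied to identity maps, this shows that $b$ is independent of the choice of $u$ and injective. It is surjective because $F$ is essentially surjective. By Lemma~\ref{model-lem}(iii), $b$ is a concrete isomorphism.
\qed

A \emph{$\Sigma^2_1$ sentence} has the form $(\exists X\subseteq2^\omega)\,\psi$, where $\psi$ is a sentence of second-order arithmetic with a predicate for $X$. We now supply the graphs.

\begin{lem}\label{graph-lem}
From a $\Sigma^2_1$ sentence $\varphi$ one can compute $\Sigma^0_2$ relations $E_0,E_1$ with the following properties.
\begin{description}
\item{(i)} $\Gamma_0$ satisfies the hypotheses of Lemma~\ref{group-lem}.
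\item{(ii)} If $\varphi$ holds, there are permutations $\pi_1,\pi_2$ as in Lemma~\ref{functor-lem}.
\item{(iii)} If there is an injective homomorphism $\Gamma_0\to\Gamma_1$, then $\varphi$ holds.
\end{description}
\end{lem}

\proof Let $\XX=(2^\omega)^\omega$. By a routine normal form, proved in the Appendix, there is a $\Pi^0_2$ predicate $P$ such that $\varphi$ is equivalent to
\begin{equation}\label{nf}
(\exists f:2^\omega\to2)\ (\forall x\in\XX)\ P(x,f\circ x).
\end{equation}
Fix a computable bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. For $x\in\XX$, $s\in2^\omega$ and $m\in\omega$, put
\[ x^m=(x_{\langle m,n\rangle})_{n},\qquad s^m=(s(\langle m,n\rangle))_{n}. \]
Any countably many elements of $\XX$ are the $x^m$ of a single $x$. For a finite set $v\subseteq2^\omega$, let $v^m$ be the set of those $s'$ that equal $s^m$ for an odd number of $s\in v$. Call $s$ \emph{good for $x$} if
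\begin{description}
\item{(G1)} $x_n=x_{n'}$ implies $s(n)=s(n')$, and
\item{(G2)} $P(x^m,s^m)$ holds for all $m$.
\end{description}
This is a $\Pi^0_2$ condition. Write it as $\forall n\,U(n,x,s)$ with $U$ in $\Sigma^0_1$.

\emph{Two structures.} For $i=0,1$ let the universe of $\Aa_i$ be the disjoint union of $\omega$, $\XX$, and the set of pairs $(x,v)$ with $x\in\XX$ and $v$ a finite subset of $2^\omega$. Its relations are:
\begin{itemize}
\item the three parts of the universe, the set $\{0\}$, and the successor relation on $\omega$;
\item for $e=0,1$, the set of triples $(n,j,x)$ with $x_n(j)=e$;
\item the graphs of the maps $(x,v)\mapsto x$ and $(m,(x,v))\mapsto(x^m,v^m)$;
\item the set of pairs $(n,(x,v))$ such that $U(n,x,s)$ holds for all $s\in v$;
\item the set of those $(x,v)$ with $|v|\equiv i\pmod2$.
\end{itemize}
If $f$ witnesses (\ref{nf}), then $f\circ x$ is good for $x$ and $(f\circ x)^m=f\circ x^m$. Hence the map $(x,v)\mapsto(x,v\mathbin{\triangle}\{f\circ x\})$, extended by the identity, is an isomorphism $\Aa_0\to\Aa_1$.

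Conversely, suppose there is a homomorphism $\Aa_0\to\Aa_1$. It is the identity on $\omega$ and on $\XX$, and it sends $(x,\emptyset)$ to some $(x,t_x)$. Each $t_x$ has odd size and consists of sequences good for $x$, and $t_{x^m}=(t_x)^m$. In particular $|t_{x^m}|\le|t_x|$. The sizes $|t_x|$ are bounded, since otherwise countably many $x$ with unbounded sizes could be combined into one. Choose $y$ with $|t_y|$ maximal, and fix $s_*\in t_y$.

If $x^0=y$, then $|t_x|=|t_y|$, so $s\mapsto s^0$ is a bijection $t_x\to t_y$. Let $s_x$ be the preimage of $s_*$. Suppose that also $x'^{\,0}=y$, and take $z$ with $z^0=y$, $z^1=x$ and $z^2=x'$. By maximality, $s\mapsto s^1$ is a bijection $t_z\to t_x$, so $(s_z)^1\in t_x$. Since $(z^1)^0=z^0$, condition (G1) gives $((s_z)^1)^0=(s_z)^0=s_*$. Therefore $(s_z)^1=s_x$, and likewise $(s_z)^2=s_{x'}$. By (G1) for $s_z$, it follows that $x_n=x'_{n'}$ implies $s_x(n)=s_{x'}(n')$.

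So $f(x_n)=s_x(n)$, for all $x$ with $x^0=y$, defines a function $f:2^\omega\to2$. Given any $x\in\XX$, take $z$ with $z^0=y$ and $z^1=x$. Then $f\circ x=(s_z)^1$, and $P(x,f\circ x)$ holds by (G2). Thus $\varphi$ holds.

\emph{Two graphs.} The \emph{nodes} of $\Gamma_i$ are the elements of $\Aa_i$, the pairs $(R,\bar a)$ where $\bar a$ is a tuple in a relation $R$ of $\Aa_i$, and the triples $(R,\bar a,j)$ where $j$ is a place of $R$. The \emph{role} of such a node is ``element'', $R$, or $(R,j)$, respectively. Number the roles $1,\dots,\rho$ and put $L=2\rho+6$. Attach to each node of role $t$ a new cycle of length $2t+4$ passing through it. Join each node $(R,\bar a,j)$ to $(R,\bar a)$ and to $a_j$ by new paths of length $L$. The resulting graph is bipartite, with all nodes on the left, and (i) holds.

Name the vertices by reals beginning with $0$, each made of a finite tag followed by an interleaving of finitely many reals. List finite sets in lexicographically increasing order. For fixed tags, adjacency is a Boolean combination of equalities and $\Sigma^0_1$ conditions on these reals. So the edge relation $E_i$ is $\Sigma^0_2$. An isomorphism $\Aa_0\to\Aa_1$ induces an isomorphism $\Gamma_0\to\Gamma_1$ that preserves sides. Continuum many reals are unused on each side of each graph, so (ii) follows.

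The attached cycles are the only cycles shorter than $L$, and the nodes are the only vertices of degree at least $3$. Hence an injective homomorphism $\Gamma_0\to\Gamma_1$ sends nodes to nodes of the same role. A path of length $L$ between distinct nodes is one of the joining paths, so these are preserved as well. The restriction to the elements is therefore a homomorphism $\Aa_0\to\Aa_1$, and (iii) follows.
\qed

\begin{thm}\label{main-thm}
From any $\Sigma^2_1$ sentence $\varphi$ one can compute two complete, finitely axiomatized theories $\T_0$ and $\T_1$ such that, provably in ZFC, the following are equivalent.
\begin{description}
\item{(i)} $\varphi$ holds.
\item{(ii)} $\Cat(\T_0)$ and $\Cat(\T_1)$ are concretely isomorphic.
\item{(iii)} $\T_0$ and $\T_1$ are categorically equivalent.
\item{(iv)} The automorphism group of each model of $\T_0$ is isomorphic, as an abstract group, to that of some model of $\T_1$.
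\end{description}
\end{thm}

\proof Apply Example 2 to the relations of Lemma~\ref{graph-lem}. The theories are complete by Lemma~\ref{model-lem}. Lemmas~\ref{graph-lem}(ii) and \ref{functor-lem} show that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). Lemmas~\ref{group-lem} and \ref{graph-lem}(iii) show that (iv) implies (i).
\qed

\noindent{\bf Remark 3.} (other versions of categorical equivalence) Every condition that follows from (ii) and implies (iv) can be added to the list. This covers equivalence of the categories of models and isomorphisms, concrete or not. $\Box$
\bigskip

The class $\Sigma^2_1$ cannot be enlarged in Theorem~\ref{main-thm}.

\begin{thm}\label{complete-thm}
Categorical equivalence of finitely axiomatized theories is $\Sigma^2_1$-complete under many-one reductions. The reductions can be chosen to produce only complete theories.
\end{thm}

\proof Hardness is Theorem~\ref{main-thm}. For the upper bound, $\Cat(\T)$ has directed colimits, and every model is the $\aleph_1$-directed union of its countable elementary submodels. The $\aleph_1$-presentable objects are exactly the countable models. So $\Cat(\T)$ is the free cocompletion of its subcategory of countable models under $\aleph_1$-directed colimits \cite[Theorem 2.26]{AR}. Equivalences preserve presentability. Hence two theories are categorically equivalent exactly when their categories of countable models are equivalent. Objects and arrows of the latter categories are coded by reals. An equivalence between them is coded by a set of reals, subject to a condition of second-order arithmetic.
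\qed

\section{Testing with the spectrum of automorphism groups}

For a permutation group $G$, let $\nu(G,\T)$ be the number of isomorphism types of models of $\T$ whose automorphism group is exactly $G$. The function $\nu(\cdot,\T)$ is the \emph{spectrum of concrete automorphism groups} of $\T$, introduced in \cite{AMNS}. The reduction to countable models in Theorem~\ref{complete-thm} is not available for it. We show that comparing spectra is in fact as hard as full second-order logic.

We need a version of Shelah's idea \cite{She} that rigidity can express fullness. We prove it directly, since we use some information about the non-rigid models too.

Let $\mathsf{MAC}$ be Mac Lane set theory, see \cite{Mat}. Its axioms are extensionality, pairing, union, power set, infinity, foundation and $\Delta_0$-separation, together with the statements that every set lies in a transitive set and can be well-ordered. It is finitely axiomatizable, because $\Delta_0$-separation reduces to closure under the G\"odel operations. It holds in $V_\lambda$ for all limit ordinals $\lambda>\omega$. Call a model $\Hh$ of $\mathsf{MAC}$ \emph{full} if it is well-founded and each external subcollection of a set of $\Hh$ is a set of $\Hh$.

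Inside any model $\Hh$ of $\mathsf{MAC}$ we define the following system of abelian groups and homomorphisms. First, $Z_0=0$ and $Z_n=\mathbb Z/2$ for $0<n\in\omega$, with the inclusions $Z_n\to Z_{n+1}$. Next, for each set $X$ and each nonempty well-ordering $W$ without a last element, we have a separate family of groups. Here $X^\beta$ is the set of functions from the predecessors of $\beta\in W$ to $X$, and sets are added by symmetric difference.
\begin{itemize}
\item For $\beta\in W$, the group $Z_\beta$ consists of the finite subsets of $X^\beta$. For $\beta<\gamma$, the map $Z_\gamma\to Z_\beta$ restricts each function and adds the results modulo $2$.
\item For $s\in X^\beta$, we put $Z_s=\mathbb Z/2$. The map $Z_\beta\to Z_s$ tests whether $s$ is a member.
\item For $B\in X^W$, the group $Z_B$ consists of the bounded subsets of $W$. The map $Z_B\to Z_{B\rest\beta}$ tests whether $\beta$ is a member.
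\end{itemize}
A \emph{thread} is an external choice of an element $t_i\in Z_i$ for every index $i$ that is respected by all these maps.

\begin{lem}\label{thread-lem}
A model $\Hh$ of $\mathsf{MAC}$ has a nonzero thread if and only if it is not full.
\end{lem}

\proof Let $\Hh$ be full and let $t$ be a thread. By induction $t_n=0$ for all $n\in\omega$. Fix $X,W$ and suppose that some $t_\beta$ is nonempty. We find a function $B\in X^W$ with $B\rest\gamma\in t_\gamma$ for cofinally many $\gamma$. Each member of $t_\gamma$ has an extension in every later $t_\delta$, which gives $B$ at once if $W$ has countable cofinality. If the cofinality is uncountable, the nondecreasing numbers $|t_\gamma|$ are eventually constant. From then on the restriction maps are bijections, and again we get $B$. By fullness $B$ is in $\Hh$. But then $t_B=\{\gamma:B\rest\gamma\in t_\gamma\}$ is unbounded, a contradiction. So all $t_\beta$ are empty, and $t=0$.

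Now let $\Hh$ not be full. If its $\omega$ is nonstandard, put $t_n=1$ for nonstandard $n$, and let $t$ be zero elsewhere. Assume then that its $\omega$ is standard. We claim that for some $X,W$ there is a function $A:W\to X$ that is not in $\Hh$, although all $A\rest\beta$ are. Otherwise, $\Hh$ contains every $\omega$-sequence from each of its sets. Then $\Hh$ is well-founded, and its well-orderings are real well-orderings. By induction along them, $\Hh$ contains the characteristic function of every subcollection of each of its sets, so it is full. This proves the claim.

For this $X,W$ put $t_\beta=\{A\rest\beta\}$. For $s\in X^\beta$ put $t_s=1$ exactly when $s=A\rest\beta$, and put $t_B=\{\beta:B\rest\beta=A\rest\beta\}$. Each $B$ in $\Hh$ differs from $A$ at some $\gamma$. So $t_B$ is bounded by $\gamma$, and it is a set of $\Hh$, being defined from $B$ and $A\rest\gamma$. With zeros at all other indices, $t$ is a nonzero thread.
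\qed

\begin{thm}\label{spec-thm}
From any second-order sentence $\psi$ one can compute finitely axiomatized theories $\T_0$ and $\T_1$ such that, provably in ZFC, the following are equivalent.
\begin{description}
\item{(i)} $\psi$ has no model in the full semantics.
\item{(ii)} $\T_0$ and $\T_1$ have the same spectrum of concrete automorphism groups.
\item{(iii)} The same abstract groups occur as automorphism groups of models of $\T_0$ and of $\T_1$.
\end{description}
Consequently, equality of spectra for finitely axiomatized theories is $\Pi_2$-complete in the L\'evy hierarchy.
\end{thm}

\proof Let $\T$ be the finitely axiomatized theory whose models consist of
\begin{itemize}
\item a model $\Hh$ of $\mathsf{MAC}$ in which $\psi$ has a model, and
\item a second sort, partitioned into one $Z_i$-torsor for each index $i$ of the above system, with an equivariant map over each homomorphism of the system.
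\end{itemize}
The automorphisms that fix $\Hh$ pointwise are exactly the translations by threads.

Call a predicate $P$ on $\Hh$ a \emph{certificate} in either of two cases. In the first, $P$ is a subcollection of a set but is not a set. In the second, $P$ is not everything, yet it contains each set all of whose members are in $P$. This is a first-order condition, the empty predicate does not satisfy it, and a full model has no certificate. If $\Hh$ is not full, it has a certificate invariant under all automorphisms. Namely, take the well-founded part if $\Hh$ is ill-founded. Otherwise $\Hh$ is rigid, and any missing subcollection will do.

Add a predicate $P$ and a constant $c$ to the signature. Let $\T_0$ say that $\T$ holds, $P$ is a certificate, and $c\in\omega$. Let $\T_1$ say that either $\T_0$ holds, or else $\T$ holds, $P$ is empty and $c=0$. By Lemma~\ref{thread-lem}, no model of $\T_0$ is rigid.

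Suppose that $\psi$ has a model. Let $\Hh$ be a large enough $V_\lambda$, and take the groups $Z_i$ themselves as the torsors. By Lemma~\ref{thread-lem} this gives a rigid model of $\T_1$. So (iii) fails.

Suppose that $\psi$ has no model. A full $\Hh$ is correct about second-order satisfaction, so no model $\Mm$ of $\T$ has a full $\Hh$. Thus $\Mm$ has an invariant certificate $P$. The expansions $(\Mm,P,n)$ with $n$ standard are pairwise non-isomorphic models of $\T_0$, all with the automorphism group of $\Mm$. Hence $\nu(G,\T_0)\ge\aleph_0\cdot\nu(G,\T)$ for every $G$, and so
\[ \nu(G,\T_1)=\nu(G,\T_0)+\nu(G,\T)=\nu(G,\T_0). \]
This proves (ii), which clearly implies (iii).

Finally, two spectra differ exactly when some $V_\lambda$, with $\lambda>\omega$ a limit, contains a permutation group on which it sees them differ. So equality of spectra is $\Pi_2$. It is $\Pi_2$-complete because second-order validity is \cite{Vaa}.
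\qed

The theories in Theorem~\ref{spec-thm} are not complete, and we do not know whether they can be made so. We end with what the three theorems imply for the comparison of theories.

\begin{cor}
There are two complete, finitely axiomatized theories that are categorically equivalent if and only if the continuum hypothesis holds. There are two finitely axiomatized theories that have the same spectrum of concrete automorphism groups if and only if the generalized continuum hypothesis holds.
\end{cor}

\proof The continuum hypothesis is $\Sigma^2_1$: it says that $2^\omega$ has a linear order in which each point has countably many predecessors. The failure of the generalized continuum hypothesis is equivalent to the satisfiability of a second-order sentence. Apply Theorems~\ref{main-thm} and \ref{spec-thm}.
\qed

\begin{cor}\label{diag-cor}
Let $\sim$ be a relation between finitely axiomatized theories that is defined by a formula of second-order arithmetic. From this formula one can compute complete, finitely axiomatized theories $\T_0,\T_1$ that are categorically equivalent if and only if $\T_0\not\sim\T_1$. If $\sim$ implies categorical equivalence, then $\T_0\not\sim\T_1$ although their model categories are concretely isomorphic.
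\end{cor}

\proof By the diagonal lemma, there is a sentence $\varphi$ of second-order arithmetic which says that the two theories computed from $\varphi$ in Theorem~\ref{main-thm} are not related by $\sim$. This gives the first statement. Assume that $\sim$ implies categorical equivalence. Then $\T_0\sim\T_1$ would contradict the first statement. So $\varphi$ holds, and Theorem~\ref{main-thm}(ii) applies.
\qed

Morita equivalence of finitely axiomatized theories is witnessed by finitely many formulas and proofs, and it implies categorical equivalence \cite[section 5]{BH}. By Corollary~\ref{diag-cor}, ZFC proves of a specific pair of complete, finitely axiomatized theories that they have concretely isomorphic model categories and are not Morita equivalent. Thus the answer to the question of Barrett and Halvorson stays the same when ``finite signature'' is strengthened to ``complete and finitely axiomatized''.

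The corollary applies equally to much more liberal criteria. For a fixed $n$, take the existence of an equivalence between the categories of countable models that is given by $\boldsymbol\Sigma^1_n$ maps on codes. This is a condition of second-order arithmetic, and it implies categorical equivalence by the proof of Theorem~\ref{complete-thm}. So the pair can be chosen to admit no such equivalence, and in particular no Borel one. Asking the functor to be definable in this sense therefore changes the relation, even for the simplest kind of theories. This bears on proposals, such as that of Hudetz \cite{Hud}, to restrict categorical equivalence to definable functors.

\appendix
\section{Appendix}

We verify the normal form used in Lemma~\ref{graph-lem}. It is a standard exercise in Skolemization.

\begin{lem}
From a $\Sigma^2_1$ sentence $\varphi$ one can compute a $\Pi^0_2$ predicate $P$ on $\XX\times2^\omega$ such that $\varphi$ is equivalent to {\rm(\ref{nf})}.
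\end{lem}

\proof Let $\varphi$ be $(\exists X\subseteq2^\omega)\,\psi$. Write $\psi$ as a block of real quantifiers followed by an arithmetical matrix in which $X$ is applied only to real variables. Replace the existential real quantifiers by Skolem functions $F_j$. Then replace each Skolem term by a new universally quantified real, under the hypothesis that it equals that term. Now $\varphi$ says that there are $X$ and $F_j$ such that every tuple $z$ of reals satisfies an arithmetical condition. The condition speaks of $z$, and of the values of $X$ and the $F_j$ at subtuples of $z$.

Every arithmetical condition can be written as $(\exists w\in2^\omega)\,\theta$ with $\theta$ in $\Pi^0_2$. Choose $w$ by one more Skolem function of $z$. Code $z$ by a single real. Using disjoint tags, code $X$ and all bits of the values of all Skolem functions by a single $f:2^\omega\to2$. We obtain uniformly computable maps $g_n$ and a $\Pi^0_2$ predicate $\theta'$ such that $\varphi$ is equivalent to
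\[ \exists f\ \forall z\ \ \theta'\big(z,(f(g_n(z)))_n\big). \]
Let $P(x,s)$ say that if $x_{n+1}=g_n(x_0)$ for all $n$, then $\theta'(x_0,(s(n+1))_n)$. The hypothesis is $\Pi^0_1$, so $P$ is $\Pi^0_2$.
\qed

\end{document}
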